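\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theoremtag}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\title[Cobordisms and stable rationality]{Birational cobordisms and degeneration of stable rationality}
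\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nicaise and Shinder on the
specialization of stable rationality to fibers with ordinary double points.
It uses neither the Weak Factorization Theorem nor the Grothendieck ring of
varieties. The main step is a pairing of the strata in a degeneration with an
action of the multiplicative group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero. Two $k$-varieties are \emph{stably
birational} if they become birational after multiplication by suitable
projective spaces, and a variety is \emph{stably rational} if it is stably
birational to a point. Nicaise and Shinder discovered that stable rationality
passes from the generic fiber of a family to its mildly singular fibers. The
purpose of this paper is to give a simpler proof of their main result
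\cite[Theorem 4.2.11]{NS}.

\begin{theoremtag}[Nicaise--Shinder]
Let $C$ be a connected smooth curve over $k$, let $\cX$ be a connected smooth
$k$-scheme, and let $f\colon\cX\to C$ be proper and flat, with stably rational
geometric generic fiber. If a geometric fiber of $f$ has at most ordinary
double points, then one of its irreducible components is stably rational.
\end{theoremtag}

Ordinary double points are understood as in \cite{NS}; see
Definition~\ref{def:odp}. They need not be isolated, the fiber may be
reducible, and $f$ is not assumed to be projective.

\medskip

The proof in \cite{NS}, which was motivated by the degeneration method of
Voisin \cite{Voisin}, constructs a specialization map between Grothendieck
rings of varieties. This is done either with the integration theory of
Hrushovski and Kazhdan \cite{HK}, or with Bittner's presentation \cite{Bittner}
and logarithmic geometry. The theorem of Larsen and Lunts \cite{LL} then
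converts the result into a statement on stable birational types. Kontsevich and
Tschinkel \cite{KT} simplified the argument and extended it to rationality:
they work directly with an alternating sum over the strata of a normal
crossings fiber, and check that it is preserved by each kind of blow-up in a
weak factorization. Nicaise and Ottem \cite{NO} unified the two approaches.

All the proofs that we know of rest on the Weak Factorization Theorem
\cite{AKMW,Wlo03}, either directly or through \cite{Bittner} and \cite{LL}. We
show that it can be dispensed with. Its proof begins with W{\l}odarczyk's
construction of a \emph{birational cobordism} \cite{Wlo00}, which takes one
blow-up and an equivariant resolution. The long part comes afterwards, when the
cobordism is analyzed by toroidal methods and reduced to the factorization of
toric maps. Here the cobordism alone is enough.

\medskip

The argument runs as follows. To a family $\cX$ with smooth total space and a
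strict normal crossings fiber, attach the alternating sum $\rho(\cX)$ of the
stable birational types of the strata of that fiber. If $\cY\to\cX$ is a
projective birational morphism of such families, the cobordism is a third such
family $\cB$, with a $\Gm$-action flowing from $\cY$ to $\cX$. Each stratum of
$\cB$ is stably birational to its source, the fixed component from which its
general orbits emerge. The strata that meet $\cY$ reproduce $\rho(\cY)$. At the
source of any other stratum, some component of the fiber has negative normal
weight. Since the equation of the fiber is invariant, another component has
positive normal weight. Adding or removing that component changes the sign of
the stratum but not its source, so these strata cancel in pairs. Hence
$\rho(\cB)=\rho(\cY)$, and reversing the flow gives $\rho(\cB)=\rho(\cX)$. The
theorem follows by computing $\rho$ for a family with ordinary double points.

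Beyond textbook algebraic geometry, we quote only equivariant resolution of
singularities and two basic facts on $\Gm$-actions, all stated in
Section~\ref{sec:prelim}. No result of \cite{NS} or \cite{KT} is used.

\medskip

Several ingredients are borrowed. The sum $\rho$ comes from \cite{NS} and
\cite{KT}. The cobordism is W{\l}odarczyk's, in the form given in
\cite[\S2]{AKMW}, and Lemma~\ref{lem:source} is part of the theory of
Bia{\l}ynicki-Birula \cite{BB}. The computation at the double points iterates
the blow-up used in \cite[Proposition 4.2.9]{NS}. Behrend, Bryan and
Szendr\H{o}i \cite{BBS} applied the Bia{\l}ynicki-Birula decomposition on an
equivariant resolution to compute motivic nearby fibers, and our
Proposition~\ref{prop:cancel} is similar in spirit to the
Kontsevich--Soibelman integral identity for $\Gm$-invariant functions (see
\cite{NP}). What we believe to be new is the pairing in that proposition, and
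its use in place of weak factorization.

\medskip

Section~\ref{sec:prelim} fixes the notation and treats sources of
$\Gm$-actions. The birational invariance of $\rho$ is proved in
Section~\ref{sec:inv}, and the main theorem in Section~\ref{sec:app}. In
Section~\ref{ss:rat}, which is not needed for the main theorem, we show that
the same pairing also yields the specialization of rationality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Except in the statement of Theorem~\ref{thm:main}, we take $k$ to be
algebraically closed. Varieties are integral, separated and of finite type over
$k$. We write $\{V\}$ for the stable birational type of a variety $V$, viewed
as a basis element of the free abelian group on all such types. For a disjoint
union of varieties, $\{V\}$ denotes the sum of the types of the components.

We fix a connected smooth curve $C$, a closed point $o\in C$, and a uniformizer
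$t$ at $o$. An action of $\Gm$ on a $C$-scheme is \emph{over $C$} if the
morphism to $C$ is invariant.

\subsection{Strata of snc-models}
An \emph{snc-model} is a smooth variety $\cX$ with a proper surjective morphism
to $C$ whose fiber
\[
\cX_o=\sum_{i\in I}N_iD_i
\]
is supported on a strict normal crossings divisor, with prime components $D_i$.
A \emph{stratum} of $\cX$ is a connected component $V$ of
$D_J=\bigcap_{j\in J}D_j$ for some non-empty $J\subset I$. It is a smooth
proper variety of codimension $|J|$ in $\cX$, and it determines $J$. We put
\[
\varepsilon(V)=(-1)^{|J|-1},\qquad
\rho(\cX)=\sum_{V}\varepsilon(V)\{V\},
\]
where the sum runs over all strata. Note that $\rho(\cX\times\PP^r)=\rho(\cX)$.

We use resolution of singularities in the following form.

\begin{theorem}[Equivariant resolution]\label{thm:res}
Let $\cW$ be a variety, proper and surjective over $C$, with a possibly trivial
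$\Gm$-action over $C$. Let $U\subset\cW$ be a smooth open subset such that
$U_o$ has strict normal crossings support. Then there are an snc-model $\cW'$
with a $\Gm$-action and an equivariant projective birational $C$-morphism
$\cW'\to\cW$ that is an isomorphism over $U$.
\end{theorem}

This is the functorial version of Hironaka's theorem that preserves the strict
normal crossings locus; see \cite{BM} for its history. To obtain our statement
from \cite{Temkin}, resolve $\cW$ by Theorem 1.1.6 there, with empty boundary.
Then apply Theorem 1.1.3 to the list of prime components of the fiber, each of
which is invariant because $\Gm$ is connected. Both steps are equivariant by
Theorem 1.1.13(iii).

\subsection{The source of a $\Gm$-action}
Let $\Gm$ act on a smooth variety $V$. We need two standard facts.
\begin{itemize}
\item $V$ is covered by invariant affine open subsets \cite{Sumihiro}.
\item The fixed locus is smooth, and its tangent space at $x$ is the weight
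zero part of $T_xV$ \cite{Iversen}.
\end{itemize}
The weights of an equivariant vector bundle are constant along each connected
component of the fixed locus. A function $a$ has degree $d$ if
$a(\lambda v)=\lambda^da(v)$. Thus, at a fixed closed point $x$, the degrees
occurring in $\mathfrak m_x/\mathfrak m_x^2$ are the weights of $T_xV$.

The \emph{source} $V^+$ is the union of the fixed components along which the
tangent bundle of $V$ has no negative weights.

\begin{lemma}[Bia{\l}ynicki-Birula]\label{lem:source}
Let $V$ be a smooth variety, proper over $C$, with a $\Gm$-action over $C$.
Then $V^+$ is non-empty and connected, and
\[
k(V)=k(V^+)(x_1,\ldots,x_d),
\]
where $k(V^+)$ lies in degree zero and the $x_i$ are homogeneous of positive
degree and algebraically independent over $k(V^+)$. In particular,
$\{V\}=\{V^+\}$.
\end{lemma}

\begin{proof}
Call a non-empty invariant affine open subset $U=\Spec A$ \emph{positive} if
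the grading of $A$ has no negative part. Its fixed locus is then the variety
$\Spec A_0$, which lies in $V^+$ and contains $\lim_{\lambda\to0}\lambda v$ for
every $v\in U(k)$. Conversely, if $U$ contains a closed point $x$ of $V^+$,
then $U$ is positive. Indeed, $\bigcap_n\mathfrak m_x^n=0$, and
$\mathfrak m_x^n/\mathfrak m_x^{n+1}
=\mathrm{Sym}^n(\mathfrak m_x/\mathfrak m_x^2)$ has no negative part. Any two
positive open subsets meet, so their fixed loci meet, by uniqueness of limits.
Hence $V^+$ is connected if it is non-empty.

By properness, the orbit map of the generic point of $V$ extends to a morphism
$\A^1_{k(V)}\to V$. An invariant affine neighborhood $\Spec A$ of the image of
the origin contains the whole image. The resulting homomorphism
$A\to k(V)[\lambda]$ sends an element $a$ of degree $e$ to $\lambda^ea$. So
$\Spec A$ is positive, and $V^+\neq\emptyset$.

After inverting an element of $A_0$, the conormal module $A_{>0}/A_{>0}^2$ has
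a homogeneous basis over $A_0$, with $d=\dim V-\dim V^+$ elements. Homogeneous
lifts $x_1,\ldots,x_d$ generate the $A_0$-algebra $A$, by induction on the
degree. They are algebraically independent for dimension reasons.
\end{proof}

\section{Birational invariance of the sum over strata}\label{sec:inv}

\subsection{Cancellation of strata}
Let $\cB$ be an snc-model with a $\Gm$-action over $C$, and write
$\cB_o=\sum_{i\in I}N_iD_i$. All strata are invariant, because $\Gm$ is
connected, and Lemma~\ref{lem:source} applies to them as well as to $\cB$.

Let $x\in\cB_o$ be a fixed closed point. For each $D_i$ through $x$, let $z_i$
be a local equation, and let $w_i$ be the weight of the normal line
$T_x\cB/T_xD_i$. The initial form of $t$ at $x$ is a non-zero multiple of
$\prod_i(dz_i)^{N_i}$. As $t$ is invariant, this form has degree zero:
\begin{equation}\label{eq:balance}
\sum_{i\colon x\in D_i}N_iw_i=0.
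\end{equation}

We call an snc-model $\cY$ an \emph{end} of $\cB$ if $\cB$ contains an
invariant open subset $L$ that is equivariantly isomorphic over $C$ to a line
bundle on $\cY$, with $\Gm$ acting by scalar multiplication. We identify $\cY$
with the zero section.

\begin{prop}\label{prop:cancel}
Suppose that $\cY\subset L$ is an end of $\cB$.
\begin{enumerate}
\item The map $V\mapsto V^+$ is a sign-preserving bijection from the strata of
$\cB$ that meet $L$ to the strata of $\cY$.
\item The remaining strata of $\cB$ can be grouped into pairs with the same
source and opposite signs.
\end{enumerate}
Consequently,
\[
\rho(\cB)=\sum_V\varepsilon(V)\{V^+\}=\rho(\cY).
\]
\end{prop}

\begin{proof}
(1) The zero section $\cY$ is closed in $\cB$, being proper over $C$. It is
open in the fixed locus, and its normal weight is $1$. Thus $\cB^+=\cY$ by
Lemma~\ref{lem:source}. The strata of $\cB$ that meet $L$ are the closures of
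the line bundles $L|_W$, where $W$ runs through the strata of $\cY$. The
closure of $L|_W$ has the same sign as $W$, and its source is $W$ by the
argument just given.

(2) Let $V$ be a stratum disjoint from $L$, say a component of $D_J$, and put
$F=V^+$. For every $D_i$ containing $F$, let $w_i$ be its normal weight along
$F$. Choose a closed point $x\in F$ that lies on no other $D_i$.

Since $x\notin\cB^+$, the space $T_x\cB$ has a negative weight, whereas $T_xV$
has none. The weights of $T_x\cB/T_xV$ are the $w_j$ with $j\in J$, so $w_j<0$
for some $j\in J$. By \eqref{eq:balance}, the set
\[
P(F)=\{\,i\in I\mid F\subset D_i,\ w_i>0\,\}
\]
is non-empty. Fix a total order on $I$ once and for all, and let $i$ be the
least element of $P(F)$. Set
\[
J'=\begin{cases}J\cup\{i\}&\text{if }i\notin J,\\
J\setminus\{i\}&\text{if }i\in J.\end{cases}
\]
This set is non-empty, as it contains $j$. Let $V'$ be the component of
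$D_{J'}$ that contains $F$. Then $\varepsilon(V')=-\varepsilon(V)$.

One of $V$ and $V'$ is a divisor in the other, with normal weight $w_i>0$ along
$F$. So at each point of $F$, their tangent spaces have the same negative part,
namely zero, and the same weight zero part. It follows that $(V')^+$ contains
$F$ and has the same dimension, whence $(V')^+=F$. By (1), the stratum $V'$ is
disjoint from $L$, since its source is. Finally, $i$ depends only on $F$, so
the same construction applied to $V'$ returns $V$. This is the required
pairing.

The last assertion follows because $\{V\}=\{V^+\}$ for every stratum $V$.
\end{proof}

\subsection{The cobordism}

\begin{lemma}\label{lem:cobordism}
Let $\pi\colon\cY\to\cX$ be a projective birational $C$-morphism of snc-models.
There is an snc-model $\cB$ with a $\Gm$-action over $C$ such that $\cY$ is an
end for this action and $\cX$ is an end for the inverse action.
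\end{lemma}

\begin{proof}
We first recall why $\pi$ is the blow-up of an ideal sheaf. Let $H$ be a
$\pi$-very ample line bundle. The sheaf $\pi_*H$ is torsion free of rank one on
the smooth variety $\cX$, so it embeds in its double dual, which is invertible.
After twisting $H$, we may therefore assume that $\pi_*H$ is an ideal sheaf
$\cI$. Both $\cY$ and the blow-up of $\cI$ are integral closed subschemes of
$\PP(\cI)$ that dominate $\cX$. They coincide because $\PP(\cI)\to\cX$ is an
isomorphism over a dense open subset.

Let $\Gm$ act on $\cX\times\PP^1$ by scaling the coordinate $u$ of $\PP^1$. Let
$\cW$ be the blow-up of the subscheme of $\cX\times\{0\}$ defined by
$\cI+(u)$. The center is invariant, so the action lifts to $\cW$. The open
subset
\[
L'=\cX\times(\PP^1\setminus\{0\})
\]
is unaffected. For the inverse action, it is the trivial line bundle on $\cX$,
with fiber coordinate $u^{-1}$.

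Over an affine open subset $\Spec A$ of $\cX$, write $\mathfrak a$ for the
ideal corresponding to $\cI$. The chart of $\cW$ attached to a non-zero
$g\in\mathfrak a$ has coordinate ring
\[
A[u][\mathfrak a/g,\,u/g]=A[\mathfrak a/g]\,[u/g].
\]
This is a polynomial ring, in the degree one variable $u/g$, over the ring of
the corresponding chart of $\cY$. The transition functions $g/g'$ are units on
the overlaps in $\cY$. Hence the union of these charts is a line bundle $L$ on
$\cY$ with the scalar action.

The open subset $U=L\cup L'$ is smooth, and $U_o$ has strict normal crossings
support. Take for $\cB$ the resolution of $\cW$ provided by
Theorem~\ref{thm:res}.
\end{proof}

\begin{theorem}\label{thm:inv}
If two snc-models $\cX$ and $\cX'$ are birational over $C$, then
$\rho(\cX)=\rho(\cX')$.
\end{theorem}

\begin{proof}
Apply Chow's lemma and then Theorem~\ref{thm:res} to the closure of the graph
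of a birational map. We obtain an snc-model $\cY$, projective over $C$, with
birational morphisms to $\cX$ and $\cX'$. These morphisms are projective. Let
$\cB$ be the model that Lemma~\ref{lem:cobordism} attaches to $\cY\to\cX$.
Proposition~\ref{prop:cancel}, applied to the action and to its inverse, gives
\[
\rho(\cY)=\rho(\cB)=\rho(\cX).
\]
In the same way, $\rho(\cY)=\rho(\cX')$.
\end{proof}

\begin{example}
Let $\cX$ be a smooth family of connected curves, and let $\cY$ be its blow-up
at a point $p\in\cX_o$. We can take for $\cB$ the blow-up of $\cX\times\PP^1$
at $(p,0)$. Its strata are the strict transform of $\cX_o\times\PP^1$, the
exceptional plane, and the line in which they meet. All three meet $\cY$, and
only the first meets $\cX$. For the inverse action, the plane and the line have
the same point as their source, and they cancel.
\end{example}

\section{Applications to stable rationality}\label{sec:app}

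\subsection{Smooth families}
The smooth case, which is the analog over a curve of
\cite[Theorem 4.1.2]{NS}, is now immediate.

\begin{theorem}\label{thm:smooth}
Let $\cX$ and $\cX'$ be smooth and proper over $C$, with connected geometric
fibers. If their geometric generic fibers are stably birational, then so are
$\cX_o$ and $\cX'_o$.
\end{theorem}

\begin{proof}
After replacing $C$ by a finite cover, $\cX\times\PP^r$ and
$\cX'\times\PP^{r'}$ are birational over $C$ for some $r$ and $r'$. Each is an
snc-model with a single stratum, so $\{\cX_o\}=\{\cX'_o\}$ by
Theorem~\ref{thm:inv}.
\end{proof}

\subsection{Ordinary double points}
The following is \cite[Definition 4.2.1]{NS}, imposed at every singular point.

\begin{definition}\label{def:odp}
A scheme $Y$ of finite type over a field has \emph{at most ordinary double
points} if it is reduced, its singular locus $Y_{\sing}$ is smooth, and the
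projectivized normal cone of $Y_{\sing}$ in $Y$ is a smooth quadric bundle over
$Y_{\sing}$ with Zariski-local sections.
\end{definition}

Along a component of $Y_{\sing}$ of codimension one in $Y$, the quadric bundle
is a split double cover.

\begin{prop}\label{prop:odp}
Let $\cX$ be a smooth variety, proper over $C$ and smooth over
$C\setminus\{o\}$, with geometrically integral generic fiber. Assume that
$Y=\cX_o$ has at most ordinary double points. Let $C'\to C$ be a morphism of
connected smooth curves with a single point $o'$ above $o$, of even
ramification index $2m$. Then $\cX\times_CC'$ is birational over $C'$ to an
snc-model $\cY$ over $(C',o')$ with
\begin{equation}\label{eq:odp}
\rho(\cY)=\sum_i\{Y_i\}-\sum_Z\{Z\}.
\end{equation}
Here $Y_i$ runs through the irreducible components of $Y$, and $Z$ through the
connected components of $Y_{\sing}$ of codimension one in $Y$.
\end{prop}

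\begin{proof}
The variety $\cX\times_CC'$ is smooth over $C'$ away from $Y_{\sing}$, so we
can treat the connected components of $Y_{\sing}$ separately. Let $Z$ be one of
them, let $c\geq2$ be its codimension in $\cX$, and let $N$ be its normal
bundle in $\cX$.

The projectivized normal cone $Q\subset\PP(N)$ of $Z$ in $Y$ is cut out by the
initial form of $t$ along $Z$. By hypothesis, this is a nowhere degenerate
quadratic form. So if $x_1,\ldots,x_c$ are local equations for $Z$, then
locally $t=q(x)=\sum a_{ij}x_ix_j$, where $(a_{ij})$ is an invertible symmetric
matrix of regular functions. Let $s$ be a uniformizer at $o'$. Then
$\cX\times_CC'$ is locally the hypersurface
\begin{equation}\label{eq:local}
q(x)=\gamma s^{2m}
\end{equation}
in $\cX\times C'$, where $\gamma$ is a unit at $o'$.

Blow up $Z=\{x=s=0\}$. The exceptional divisor $E\subset\PP(N\oplus\cO_Z)$ is
the relative cone $q(x)=0$ over $Q$ if $m>1$, and the smooth quadric bundle
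$q(x)=\gamma(o')s^2$ if $m=1$. There are two kinds of charts.

\begin{itemize}
\item In the chart $x_1=a$, $x_j=az_j$ $(j>1)$, $s=ab$, the equation becomes
\[
q(1,z)=\gamma a^{2m-2}b^{2m}.
\]
The fiber over $o'$ is the union of $E=\{a=0\}$ and the blow-up $\{b=0\}$ of
the old fiber along $Z$. The subscheme $\{a=b=0\}$ is the part of $Q$ in this
chart, so it is smooth of codimension two. Therefore, along $Q$, the total
space and the two divisors are smooth, and the divisors meet transversally. The
charts for $x_2,\ldots,x_c$ are the same.

\item In the chart $x_j=sx'_j$, the equation becomes
\[
q(x')=\gamma s^{2m-2},
\]
and the fiber over $o'$ is $E\setminus Q$. If $m=1$, this fiber is smooth. If
$m>1$, it is smooth outside the vertex section $\{x'=s=0\}\cong Z$. There we
have \eqref{eq:local} again, with the same quadric bundle $Q$ and with $m-1$ in
place of $m$.
\end{itemize}

After $m$ such blow-ups for each $Z$, we reach an snc-model $\cY$. Its fiber
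contains the blow-up $\widetilde Y$ of $Y$ along $Y_{\sing}$, which is smooth,
so that $\{\widetilde Y\}=\sum_i\{Y_i\}$. Over $Z$, the fiber is a chain of
smooth, possibly disconnected, divisors
\[
\widetilde Y,\ E_1,\ \ldots,\ E_m.
\]
Consecutive members meet transversally in a copy of $Q$, and there are no other
intersections.

For $\ell<m$, the divisor $E_\ell$ is the blow-up of the cone over $Q$ along
its vertex section. This is a Zariski-locally trivial $\PP^1$-bundle over $Q$,
so $\{E_\ell\}=\{Q\}$. The divisor $E_m$ is a smooth quadric bundle of positive
relative dimension over $Z$. It contains $Q$, so it has a rational section, and
projection from that section shows that $\{E_m\}=\{Z\}$. The total contribution
of $Z$ to $\rho(\cY)$ is thus
\[
(m-1)\{Q\}+\{Z\}-m\{Q\}=\{Z\}-\{Q\}.
\]
If $c\geq3$, projection from a rational section gives $\{Q\}=\{Z\}$. If $c=2$,
then $Q$ is a split double cover and $\{Q\}=2\{Z\}$. This proves
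\eqref{eq:odp}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be any field of characteristic zero. Let $C$ be a connected smooth
curve over $k$, let $\cX$ be a connected smooth $k$-scheme, and let
$f\colon\cX\to C$ be proper and flat, with stably rational geometric generic
fiber. If a geometric fiber of $f$ has at most ordinary double points, then one
of its irreducible components is stably rational.
\end{theorem}

\begin{proof}
Let $Y$ be the given fiber, taken over a point of $C$ with values in an
algebraically closed field $\Omega$. Extend scalars from $k$ to $\Omega$, so
that this point becomes a closed point $o$, and replace $C$ by a connected
affine neighborhood of $o$. The geometric generic fiber remains stably
rational. In particular it is integral, so $\cX$ is a variety by flatness. We
may thus assume that $k$ is algebraically closed and $Y=\cX_o$. By generic
smoothness, we may also assume that $f$ is smooth over $C\setminus\{o\}$.

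Let $n=\dim Y$. There are an integer $r\geq0$ and a finite extension $K'$ of
$k(C)$ such that $\cX_{K'}\times\PP^r$ is rational over $K'$. Enlarge $K'$ so
that it contains a square root of $t$. Let $C'$ be the normalization of $C$ in
$K'$, with all points above $o$ removed except for one point $o'$. The
ramification index at $o'$ is even, so Proposition~\ref{prop:odp} provides an
snc-model $\cY$ over $(C',o')$.

The snc-models $\cY\times\PP^r$ and $C'\times\PP^{n+r}$ are birational over
$C'$. Hence $\rho(\cY)=\{\Spec k\}$ by Theorem~\ref{thm:inv}, and
\eqref{eq:odp} becomes
\[
\sum_i\{Y_i\}=\{\Spec k\}+\sum_Z\{Z\}.
\]
Both sides are sums of basis elements in a free abelian group. Therefore
$\{Y_i\}=\{\Spec k\}$ for some $i$.
\end{proof}

\subsection{Rationality}\label{ss:rat}
By keeping track of dimensions, we also recover the following refinement, which
goes back to Kontsevich and Tschinkel \cite{KT}; see also \cite{NO}.

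\begin{theorem}
Theorems~\ref{thm:smooth} and~\ref{thm:main} remain true when the word
``stably'' is deleted from their hypotheses and conclusions.
\end{theorem}

\begin{proof}
For a variety $V$ of dimension at most $n$, let $\{V\}_n$ be the birational
type of $V\times\PP^{n-\dim V}$. For an snc-model $\cX$ of dimension $n+1$, put
$\rho_n(\cX)=\sum_V\varepsilon(V)\{V\}_n$, in the free abelian group on
birational types. We claim that Theorem~\ref{thm:inv} holds for $\rho_n$.

Let $\cB$ be as in Lemma~\ref{lem:cobordism}, so that $\dim\cB=n+2$. For a
stratum $V$ of $\cB$, let $V^-$ be its source for the inverse action. We show
that $\dim V^{\pm}\leq n$ and $\{V^+\}_n=\{V^-\}_n$.

Suppose that $\Gm$ acts trivially on $V$, so that $V^+=V^-=V$. If $V$ were a
divisor, its normal weight would vanish by \eqref{eq:balance}, and the action
on $\cB$ would be trivial, which it is not. So $\dim V\leq n$.

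Suppose that the action on $V$ is non-trivial. Then $d\geq1$ in
Lemma~\ref{lem:source}, and $k(V)^{\Gm}$ is generated over $k(V^+)$ by the
Laurent monomials of degree zero in $x_1,\ldots,x_d$. These form a lattice of
rank $d-1$. Thus $k(V)^{\Gm}$ is purely transcendental over $k(V^+)$, and has
transcendence degree $\dim V-1\leq n$ over $k$. The same holds with $V^-$ in
place of $V^+$, which gives the assertion.

Parts (1) and (2) of Proposition~\ref{prop:cancel} now yield
\[
\rho_n(\cY)=\sum_V\varepsilon(V)\{V^+\}_n
=\sum_V\varepsilon(V)\{V^-\}_n=\rho_n(\cX),
\]
and the claim follows as in Theorem~\ref{thm:inv}. Each identification of types
in the proof of Proposition~\ref{prop:odp} comes from a purely transcendental
extension of function fields of varieties of dimension at most $n$. So
\eqref{eq:odp} also holds for $\rho_n$ and $\{\cdot\}_n$. The proofs of
Theorems~\ref{thm:smooth} and~\ref{thm:main} now apply with $r=r'=0$, since the
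components of the fibers have dimension exactly $n$.
\end{proof}

\end{document}
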